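\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\oc}[2]{[\begin{subarray}{c} #1 \\ #2 \end{subarray}]}
\newcommand{\lD}{l\mathcal{D}}
\newcommand{\ilD}{il\mathcal{D}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cacti}{\mathit{Cacti}}
\newcommand{\oD}{\mathring{\Delta}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Looped diagrams and a cellular gluing map]{The action of looped
diagrams on the Hochschild complex via a cellular gluing map}
\author{Claude}
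\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Klamt's theorem that looped diagrams form a
dg-category acting on the Hochschild complex of commutative Frobenius
dg-algebras. The composite of two diagrams is the cellular chain of a
continuous gluing map, so the Leibniz rule follows without cancelling any
terms. We also obtain the action of infinite sums of diagrams, and an
isomorphism of dg-operads between the cactus diagrams and the desuspended
cellular chains of normalized cacti.
\end{abstract}
\maketitle

\section*{Introduction}

The Hochschild complex $C_*(A,A)$ of a commutative Frobenius dg-algebra
carries two well-known families of operations. Sullivan diagrams act because
$A$ is symmetric Frobenius \cite{TZ06,WW16}, and they model operations of
string topology. The shuffle product and Loday's $\lambda$--operations
\cite{Lod89} exist because $A$ is commutative. Klamt \cite{Kla13} placed both
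families in one dg-category $\lD$ of \emph{looped diagrams}. Its objects are
pairs $\oc{n}{m}$ of natural numbers, and it has a subcategory $\lD_+$ of
diagrams that use no counit. Her main theorem is the following.

\begin{Th}[see Theorems \ref{Th:cat} and \ref{Th:action}]\label{Th:A}
Looped diagrams form a dg-category. Every commutative Frobenius dg-algebra
$A$ admits chain maps
\[C_*(A,A)^{\otimes n_1}\otimes A^{\otimes m_1}\otimes
\lD(\oc{n_1}{m_1},\oc{n_2}{m_2})\longrightarrow
C_*(A,A)^{\otimes n_2}\otimes A^{\otimes m_2}\]
which respect composition and are natural in $A$. The same holds for $\lD_+$
and commutative cocommutative open Frobenius dg-algebras. In both cases the
operations are formal in the sense of Wahl \cite{Wah16}.
\end{Th}

The difficulty lies in showing that composition is an associative chain map.
In \cite[Proposition 1.11]{Kla13} the terms of $d(y\circ x)$ are sorted into
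four families. Two of them are matched with $dy\circ x$ and $y\circ dx$, and
the other two are cancelled, with a comparison of signs in each case.
Associativity is stated there without proof. The operations are then produced
through Wahl's computation of the complex of formal operations.

We instead regard a diagram $x$ as a cell $\Delta_x$, whose coordinates are
the positions of the marked points on its circles. Laying the circles of $x$
along the loops of $y$ gives a continuous map from $\Delta_x\times\Delta_y$
to a space of diagrams. The cellular chain of this map is $y\circ x$, and the
signs are its local degrees. The Leibniz rule is therefore the formula for
the boundary of a product. Associativity says that lifting points along a
composite map is the same as lifting them twice. The action then follows from
the Yoneda lemma. The only outside inputs are cellular homology and the
description of commutative Frobenius algebras by surfaces. The argument also
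supplies a sign, needed when a loop runs backwards, which the explicit rule
in \cite{Kla13} omits (see Remark \ref{Re:sign}).

The other two theorems in the introduction of \cite{Kla13} follow quickly
from this description of the composition.

\begin{Th}[see Theorem \ref{Th:sums}]\label{Th:B}
The actions extend to the complexes $\ilD$ and $\ilD_+$ of infinite sums of
looped diagrams, and respect the composition of composable elements.
\end{Th}

\begin{Th}[see Theorem \ref{Th:cacti}]\label{Th:C}
The dg-operad of non-constant cactus diagrams is isomorphic to the twisted
desuspension of the cellular chains of normalized cacti. In particular its
homology is $\widetilde{s}^{-1}BV$.
\end{Th}

Klamt states the second sentence of Theorem \ref{Th:C}. The first sentence
refines it to the chain level.

Several of the ideas used here have precedents. Kaufmann obtains dg-operads
and dg-PROPs from cellular gluing maps of cacti and of Sullivan chord
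diagrams \cite{Kau05,Kau07,Kau08}, building on \cite{KLP03}. Klamt uses such
a map for her cactus diagrams \cite[Lemma 4.9]{Kla13}. These gluings follow
boundary cycles by arc length. A general loop may repeat edges, run backwards
or become contractible on a face. Our addition is to glue along arbitrary
paths, and to use the universal cover of the graph to see that the choice of
paths is irrelevant. Deducing an action from the Hochschild complexes of
representable functors is the method of Wahl and Westerland \cite{WW16},
which builds on work of Costello \cite{Cos07}. Recently Bianchi and Zhang
\cite{BZ26} identified the universal operations on the factorization homology
of $E_\infty$--Frobenius algebras with graph cobordisms. Their result is
$\infty$--categorical, whereas Theorem \ref{Th:A} asserts strict identities
between explicit chains, and we do not use it.

\medskip

Section \ref{sec:cat} constructs the dg-category. Section \ref{sec:op}
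completes the proof of Theorem \ref{Th:A} and proves Theorem \ref{Th:B}.
Section \ref{sec:cacti} proves Theorem \ref{Th:C}. Only definitions are taken
from \cite{Kla13}.

\subsection*{Conventions}
Chain complexes are over $\Z$, and composition is written
$x\otimes y\mapsto y\circ x$. Hochschild complexes are reduced, as in
\cite[Theorem 2.3]{Kla13}.

Let $\Cob$ be the category of compact oriented surfaces with ordered incoming
and outgoing boundary circles (\emph{inputs} and \emph{outputs}), taken up to
diffeomorphism. Let $\Cob_+$ be the subcategory in which every component has
an output. Commutative Frobenius dg-algebras $A$ correspond to symmetric
monoidal functors $A^{\otimes -}\colon\Cob\to\Ch$. The pair of pants gives
the product and the disc gives the unit \cite{Abr96,Koc04}. In the same way,
commutative cocommutative open Frobenius dg-algebras, for which no counit is
required, correspond to symmetric monoidal functors on $\Cob_+$
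(cf.\ \cite{CG04}). The linearizations of these two categories are the PROPs
$cFr$ and $cFr_+$ of \cite[Section 2.1]{Kla13}.

\section{The category of looped diagrams}\label{sec:cat}

\subsection{Diagrams as cells}

\begin{Def}
A \emph{diagram} $x$ from $a=\oc{n_1}{m_1}$ to $b=\oc{n_2}{m_2}$ consists of
the following data.
\begin{itemize}
\item There are $n_2$ circles $[0,1]/(0\sim1)$ with marked points, taken up
to isotopy. The marked points on the $i$--th circle are the base point $0$
and $k_i\geq0$ further points, called \emph{beads}. They cut the circles into
\emph{segments}.
\item There is a cobordism $\Sigma_x$ with $n_1+m_1$ inputs, one output for
each marked point, and $m_2$ \emph{free} outputs.
\item For each $i\leq n_1$ there is a \emph{loop}, that is, an element of
$\pi_1(G_x,v_i)$.
\end{itemize}
Here $G_x$ is the graph whose vertices are the components of $\Sigma_x$ and
whose edges are the segments, each end being attached to the component of its
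marked point. The vertex $v_i$ is the component of the $i$--th input. The
\emph{degree} $|x|$ is the number of beads. We call $x$ \emph{degenerate} if
the component of some bead is a disc.
\end{Def}

Let $e$ be a segment on a circle with at least one bead. To \emph{contract}
$e$, merge its ends into one marked point, join their outputs by a pair of
pants, and push the loops along $G_x\to G_x/e$. We call the result $d_ex$.
The order in which several segments are contracted does not matter.

The positions $t_h$ of the beads $h$ are coordinates on
\[\Delta_x=\prod_{i=1}^{n_2}\{0\leq t_1\leq\dots\leq t_{k_i}\leq1\}.\]
We order the beads circle by circle and orient $\Delta_x$ accordingly. The
face on which $e$ has length zero is $\Delta_{d_ex}$. Gluing along these
faces gives a CW complex $X(a,b)$ with one cell for each diagram. Let
$L(a,b)$ be its cellular chain complex. Thus $dx=\sum_e\pm d_ex$, where the
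signs on the $i$--th circle alternate and begin with
$(-1)^{1+k_1+\dots+k_{i-1}}$.

The degenerate diagrams span a subcomplex. Indeed, contracting either segment
next to a bead with a disc just deletes that bead. These two faces have
opposite signs, and all other faces are degenerate.

\begin{Def}
The complex $\lD(a,b)$ of \emph{looped diagrams} is the quotient of $L(a,b)$
by the degenerate diagrams. The subcomplex $\lD_+(a,b)$ is spanned by the
diagrams $x$ with $\Sigma_x$ in $\Cob_+$.
\end{Def}

This is the definition of \cite[Section 1.2]{Kla13}, with the morphisms of
$cFr$ drawn as surfaces. The circles are the white vertices there, the base
points are their start half-edges, and the beads are their other half-edges.
The components of $\Sigma_x$ are the arc components. A loop is written there
as a reduced word in the segments.

\subsection{Composition}

Let $x\colon a\to b$ and $y\colon b\to c$ be diagrams. Choose paths
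$\gamma_i\colon[0,1]\to G_y$ representing the loops of $y$. For
$t\in\Delta_x$ and a bead $h$ on the $i$--th circle of $x$, write
$\gamma(t_h)$ for $\gamma_i(t_h)$.

\begin{Def}\label{def:graft}
The \emph{graft} $w(t)\colon a\to c$ is built on the circles of $y$ in three
steps.
\begin{enumerate}
\item At every point $\gamma(t_h)$ that lies inside an edge, give $y$ a new
bead whose component is a disc. This subdivides $G_y$ so that every
$\gamma(t_h)$ is a vertex.
\item For every bead $h$ of $x$, cut a hole in the component $\gamma(t_h)$
and sew the output $h$ of $\Sigma_x$ to it. Sew the outputs of $\Sigma_x$ at
the base points, followed by its free outputs, to the inputs of $\Sigma_y$.
\item Push the loops of $x$ along the map $f_t\colon G_x\to G_{w(t)}$. This
map sends each component of $\Sigma_x$ to the component containing it, and
follows $\gamma_i$ on the $i$--th circle.
\end{enumerate}
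A point $s\in\Delta_y$ maps each edge of $G_y$ affinely onto a subinterval of
$[0,1]$. It thereby assigns a position to every old and new bead, and we
write $\rho(t,s)\in\Delta_{w(t)}$ for the resulting point.
\end{Def}

Suppose now that the $\gamma_i$ are \emph{edge paths}. By this we mean that
they consist of finitely many pieces, each of which stays at a vertex or runs
strictly monotonically through an edge. A \emph{placement} is an injective
map $p$ from the beads of $x$ to the open edges of $G_y$. A point
$t\in\Delta_x$ \emph{lifts} $p$ if $\gamma(t_h)=p(h)$ for all $h$. The points
that lift some placement form an open subset of the interior $\oD_x$. We call
its components \emph{chambers}.

A chamber $K$ is specified by the piece of $\gamma$ on which each bead lies,
together with the order of the beads on each edge. The paths $\gamma$ map $K$
homeomorphically onto an isotopy class of placements. On $K$ the graft is a
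fixed diagram $w(K)$, whose beads are those of $x$ and $y$. Let $\pi$ be the
permutation that takes the list ``beads of $x$, then beads of $y$'' to their
order in $w(K)$. Let $\nu$ be the number of beads of $x$ on pieces that run
backwards.

\begin{Def}\label{def:comp}
Put $\varepsilon(K)=(-1)^\nu\operatorname{sgn}\pi$ and
$y\circ x=\sum_K\varepsilon(K)\,w(K)$.
\end{Def}

\begin{Remark}\label{Re:sign}
For reduced edge paths this is the sum of \cite[Definition 1.8]{Kla13}, taken
over all order-preserving ways of attaching half-edges along the loops. The
explicit sign rule given there mentions only $\operatorname{sgn}\pi$, which
agrees with ours for positively oriented loops. In general the factor
$(-1)^\nu$ cannot be dropped. Without it, the cycle given by one loop running
backwards around a circle with no beads would fix $a_0\otimes a_1$ and send
$a_0\otimes a_1\otimes a_2$ to $-a_0\otimes a_2\otimes a_1$. This is not a
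chain map.
\end{Remark}

\subsection{The gluing map}

For arbitrary paths $\gamma_i$, define
\[\mu\colon\Delta_x\times\Delta_y\to X(a,c)\]
by sending $(t,s)$ to the point $\rho(t,s)$ of the closed cell $w(t)$.

\begin{Lemma}\label{le:mu}
On the face $\Delta_{d_ex}\times\Delta_y$, the map $\mu$ is the gluing map of
$(d_ex,y)$. On the face $\Delta_x\times\Delta_{d_ey}$, it is the gluing map
of $(x,d_ey)$ for the images of the $\gamma_i$ in $G_y/e$. Moreover $\mu$ is
continuous, and a homotopy of the $\gamma_i$ relative to their ends induces a
homotopy of $\mu$.
\end{Lemma}

\begin{proof}
Suppose that $t$ gives length zero to a segment $e$ of $x$. Then $f_t$ is
constant on $e$, and the outputs at the ends of $e$ are sewn to the same
component. A disc with two holes is a pair of pants, so we may as well join
these outputs first. This proves the first claim.

Let $y'$ be the subdivided diagram of step (1). Contractions attach pairs of
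pants at outputs. The holes are cut in the interior, and it does not matter
where in a component they lie. Hence:
\begin{itemize}
\item[$(*)$] Contracting a segment of the graft is the same as contracting it
in $y'$, pushing the paths forward, and then performing steps (2) and (3).
\end{itemize}
If $s$ gives length zero to a segment $e$ of $y$, then $\rho(t,s)$ gives
length zero to all segments into which $e$ is subdivided. Contracting them
turns $y'$ into the subdivision of $d_ey$ prescribed by step (1). So $(*)$
proves the second claim.

For continuity, lift $\gamma_i$ to a path $\widetilde\gamma_i$ in the
universal cover $T_i$ of its component of $G_y$. Let $T$ be the product of
one copy of $T_i$ for each bead on the $i$--th circle of $x$, over all $i$.
Since $T_i$ is a tree, a path in it is determined up to homotopy by its ends.
So $w$ and $\rho$ depend on $t$ and $\gamma$ only through the point
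$u=(\widetilde\gamma(t_h))_h\in T$ and the fixed ends of the
$\widetilde\gamma_i$, and they make sense for every $u\in T$. It suffices to
show that the resulting map $T\times\Delta_y\to X(a,c)$ is continuous.

Divide $T$ into strata according to the open cell containing each $u_h$ and
the order, ties included, of their images on each edge of $G_y$. On a stratum
$S$ the diagrams $y'$ and $w$ are fixed, and $\rho$ extends to a continuous
map $\overline S\times\Delta_y\to\Delta_w$. At a point $u$ of
$\overline S\setminus S$ some new beads have run into each other or into old
marked points. Contracting the segments between them turns $y'$ into the
subdivision belonging to $u$, because the new components are discs. By $(*)$,
the extension therefore represents our map on all of
$\overline S\times\Delta_y$. These sets form a locally finite closed cover,
so the map is continuous.
\end{proof}

\begin{Prop}\label{prop:chain}
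The map $\mu$ is cellular, and $y\circ x=\mu_*[\Delta_x\times\Delta_y]$ in
$L(a,c)$. This chain does not depend on the chosen paths, and
\[d(y\circ x)=y\circ dx+(-1)^{|x|}\,dy\circ x.\]
\end{Prop}

\begin{proof}
A graft has at most $N=|x|+|y|$ beads, so $\mu$ lands in the $N$--skeleton.
By Lemma \ref{le:mu} the corresponding bound holds on every face, and at
every stage of a homotopy of the paths. Hence $\mu$ is cellular and
$\mu_*[\Delta_x\times\Delta_y]$ is independent of the paths. Applying $\mu_*$
to
\[\partial(\Delta_x\times\Delta_y)=\partial\Delta_x\times\Delta_y
+(-1)^{|x|}\Delta_x\times\partial\Delta_y\]
shows that these chains satisfy the Leibniz rule.

It remains to compute the chain for edge paths. If $t$ lies in no chamber,
then $w(t)$ has fewer than $N$ beads. If $s\in\partial\Delta_y$, then
$\rho(t,s)\in\partial\Delta_{w(t)}$. So only the sets $K\times\oD_y$ meet
open $N$--cells. For each chamber, the map
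\begin{equation}\label{eq:rho}
\rho\colon K\times\oD_y\longrightarrow\oD_{w(K)}
\end{equation}
is a homeomorphism. Indeed, the positions of the old beads determine $s$.
Those of the new beads then determine a placement, which has exactly one lift
in $K$. After permuting the coordinates of the target by $\pi$, the map has
the form $(t,s)\mapsto((\varphi_h(t_h,s))_h,s)$. Here $\varphi_h$ increases
in $t_h$ if the piece containing $h$ runs forwards, and decreases otherwise.
So \eqref{eq:rho} has degree $\varepsilon(K)$.
\end{proof}

\subsection{Associativity}

\begin{Theorem}\label{Th:cat}
The composition $\circ$ makes $L$, $\lD$ and $\lD_+$ into dg-categories.
\end{Theorem}

\begin{proof}
Let $x$, $y$, $z$ be composable, with edge paths $\gamma$ for $y$ and
$\delta$ for $z$. Each term of either triple composite determines an isotopy
class of placements in $G_z$ of the beads of $x$ and $y$ together. Fix a
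placement $p$ in such a class. We claim that on both sides the terms in this
class are indexed by
\[S_p=\{(t,s)\mid t\text{ lies in a chamber for }\gamma,\ s\in\oD_y,\
\rho(t,s)\text{ lifts }p\text{ along }\delta\}.\]
A term of $z\circ(y\circ x)$ is a chamber $K$ together with a lift of $p$ to
$\oD_{w(K)}$. By \eqref{eq:rho} this is an element of $S_p$. For
$(z\circ y)\circ x$, we first lift the beads of $y$ along $\delta$ to a point
$s$. By Proposition \ref{prop:chain} we may represent the loops of the
resulting graft by the edge paths $f_s\gamma_i$, and we lift the beads of $x$
along these to a point $t$. Now $f_s$ sends vertices to vertices, and on an
edge it applies $\delta$ to the position assigned by $s$. So the pairs
$(t,s)$ obtained are again the elements of $S_p$.

On both sides the term $(t,s)$ has the surface
$\Sigma_x\cup\Sigma_y\cup\Sigma_z$, sewn along the free outputs and the
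outputs at base points. Its beads are placed by $p$. Its loops are those of
$x$, pushed along $\gamma$ and then along $\delta$. Signs of permutations and
directions of paths are both multiplicative. Hence on both sides the sign is
the product of the sign of the total permutation of the beads, the directions
of $\gamma$ at the beads of $x$, and the directions of $\delta$ at the beads
of $x$ and $y$. This proves associativity.

The identity has no beads, the identity cobordism, and one positive loop
around each circle. Composing with it on either side gives a single chamber,
with sign $+1$, and changes nothing. Thus $L$ is a dg-category. A disc at a
bead of $x$ or $y$ remains a disc in every $w(K)$, so the composition
descends to $\lD$. If all components of $\Sigma_x$ and $\Sigma_y$ have
outputs, then so do all components of $\Sigma_{w(K)}$. Hence $\lD_+$ is a
subcategory.
\end{proof}

\section{The operations on the Hochschild complex}\label{sec:op}

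Everything in this section holds verbatim with $\Cob_+$ and $\lD_+$ in place
of $\Cob$ and $\lD$.

\subsection{Building the operations}

Let $\Phi\colon\Cob\to\Ch$ be a functor, not necessarily monoidal, and let
$a=\oc{n}{m}$. For $k=(k_1,\dots,k_n)$ put $|k|=\sum k_i$. Let
$l_k\colon\oc{0}{|k|+n+m}\to a$ be the diagram with $k_i$ beads on the
$i$--th circle whose cobordism is the identity. The \emph{Hochschild complex}
$C^a(\Phi)$ is the quotient of
\[\bigoplus_k\Phi(|k|+n+m)\otimes\Z\,l_k\]
by the images of the maps that insert a unit at a bead. Its differential
combines that of $\Phi$ with the alternating sum $dl_k$ of the
multiplications of neighbouring entries. For $\Phi=A^{\otimes-}$ this complex
is naturally isomorphic to $C_*(A,A)^{\otimes n}\otimes A^{\otimes m}$. A
\emph{formal operation} is a map $C^a(\Phi)\to C^b(\Phi)$ that is natural in
all functors $\Phi$ \cite{Wah16}.

\begin{Theorem}\label{Th:action}
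There are chain maps $C^a(\Phi)\otimes\lD(a,b)\to C^b(\Phi)$, written
$\xi\otimes x\mapsto\xi\cdot x$. They are natural in $\Phi$ and satisfy
$\xi\cdot\id=\xi$ and $(\xi\cdot x)\cdot y=\xi\cdot(y\circ x)$.
\end{Theorem}

\begin{proof}
A diagram from $\oc{0}{r}$ to $a$ has no loops. It is therefore uniquely of
the form $l_k\circ\Sigma$ with $\Sigma$ a cobordism. It is degenerate exactly
when $\Sigma$ factors through the insertion of a unit at a bead. By the
Yoneda lemma,
\[C^a(\Phi)=\Phi\otimes_{\Cob}\lD(\oc{0}{-},a).\]
Put $(\phi\otimes u)\cdot x=\phi\otimes(x\circ u)$. This is natural in
$\Phi$. By Theorem \ref{Th:cat} it is well defined and has the other stated
properties.
\end{proof}

On the summand indexed by $k$, the diagram $x$ acts through $x\circ l_k$. So
the action is the functor $J$ of \cite[Theorem 2.3]{Kla13}, and Theorem
\ref{Th:A} is proved.

\subsection{Infinite sums}

A \emph{bracket of type} $\tau=(\tau_1,\dots,\tau_n)$ is obtained from a
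diagram by replacing its $i$--th loop, for each $i$, with a product
\[(g_i^1-1)\cdots(g_i^{\tau_i}-1)\in\Z[\pi_1(G_x,v_i)]\]
and expanding multilinearly. Let $F^r\subseteq\lD(a,b)$ be spanned by the
brackets with $|\tau|\geq r$. Contractions act on loops by homomorphisms, so
$F^r$ is a subcomplex. Put $\widehat{\lD}(a,b)=\varprojlim_r\lD(a,b)/F^r$.

The elements of Klamt's $\ilD(a,b)$ are formal sums
$\alpha=\sum_\tau\alpha_\tau$, where $\alpha_\tau$ is a finite combination of
brackets of type $\tau$. She requires the $g_i^j$ to be irreducible, which
plays no role here. The differential is taken term by term. A pair
$(\alpha,\beta)$ is \emph{composable} if each type occurs only finitely often
in $\sum\beta_{\tau'}\circ\alpha_\tau$, and this sum is then
$\beta\circ\alpha$. All these series converge in $\widehat{\lD}$, so the next
statement contains Theorem \ref{Th:B}.

\begin{Theorem}\label{Th:sums}
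The action extends to natural chain maps
$C^a(\Phi)\otimes\widehat{\lD}(a,b)\to C^b(\Phi)$. Suppose that the series of
finite chains $\sum_i\alpha_i$, $\sum_j\beta_j$ and
$\sum_{i,j}\beta_j\circ\alpha_i$ converge to $\alpha$, $\beta$ and $\omega$.
Then $(\xi\cdot\alpha)\cdot\beta=\xi\cdot\omega$.
\end{Theorem}

\begin{proof}
We claim that $x\circ l_k=0$ if $x$ is a bracket with $\tau_i>k_i$ for some
$i$. Represent $g_i^1\cdots g_i^{\tau_i}$ by an edge path that runs through
the factors on $\tau_i$ consecutive intervals. The summands of the product
correspond to the subsets $U$ of these intervals and carry the sign
$(-1)^{\tau_i-|U|}$. The summand $U$ is represented by making the path
constant outside $U$. Its chambers are those chambers of the full path for
which $U$ contains every interval occupied by a bead. Their signs are
unchanged, and so are their grafts, since $l_k$ has no loops. In each chamber
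some interval is unoccupied, so the alternating sum over $U$ vanishes.

Thus $F^r$ annihilates the summands of $C^a(\Phi)$ with $|k|<r$. On a given
chain, every convergent series therefore acts through finitely many terms.
All the identities now follow term by term from Theorem \ref{Th:action}.
\end{proof}

\section{The desuspended cacti operad}\label{sec:cacti}

\subsection{Cacti and cactus diagrams}

A \emph{cactus} is obtained from a based circle of length one by identifying
finitely many points according to a non-crossing partition. The result is a
treelike union of $n$ circles, the \emph{lobes}. These are labelled, and each
carries a point called its \emph{spine}. The $i$--th composition of the
operad $\Cacti$ rescales one cactus and lays its circle along the $i$--th
lobe of another, starting at the spine.

The combinatorial type of a cactus is a non-degenerate diagram
$x\colon\oc{n}{0}\to\oc{1}{0}$ in $\lD_+$, which we call a \emph{cactus
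diagram}. The graph $G_x$ is the cactus, with vertices at the base point, the
spines and the intersection points. All components of $\Sigma_x$ have genus
zero. The $i$--th loop runs once, positively, around the $i$--th lobe from
its spine. The open simplices $\oD_x$ partition $\Cacti(n)$.

For any diagram $x$, let $\br{x}$ be obtained by replacing each loop $g$ with
$g-1$. Extend this linearly, and note that $\br{x}=0$ if some loop is
trivial. The complex $P(n)=pl\mathcal{D}^{>0}_{cact}(n,1)$ of
\cite[Section 4.2]{Kla13} has as a basis the elements $\br{x}$ for cactus
diagrams $x$. (In that definition we read ``irreducible'' as ``visiting no
vertex twice'', which is how it is used there.) Let $x^{(i)}$ be the disjoint
union of $x$, in the $i$--th place, with identity diagrams. The $i$--th
composition of $P$ is $\br{x}\otimes\br{y}\mapsto\br{y}\circ\br{x^{(i)}}$.

Let $D(n)=\oD^{n-1}$ be the space of lobe lengths. These spaces form an
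operad whose compositions $D(k)\times D(n)\to D(n+k-1)$ are homeomorphisms.
Choose orientations, and let $\sigma_n$ be the corresponding generator, of
degree $n-1$, of the reduced homology of the one-point compactification of
$D(n)$. The groups $\Z\sigma_n$ form an operad whose structure constants are
orientation signs. The \emph{twisted desuspension} of an operad $\mathcal O$
is $\widetilde{s}^{-1}\mathcal O(n)=\Z\sigma_n\otimes\mathcal O(n)$.

The space $\Cacti^1(n)$ of \emph{normalized} cacti consists of those whose
lobes have equal length. It has one cell $E_x$ for each cactus diagram, namely
the product over the lobes of the simplices of relative segment lengths.
Normalized cacti are composed as cacti and then normalized again. We use
Kaufmann's theorem that these compositions are cellular and make the cellular
chains $C_*(\Cacti^1)$ a dg-operad \cite[Section 2]{Kau08}. Its homology is
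that of the framed little discs operad \cite[5.2.3 and 5.3.6]{Kau05}, which
is the operad $BV$ \cite{Get94}. The proof in \cite{Kla13} relies on the same
identification.

\subsection{Result and proof}

Recording lobe lengths and relative lengths gives a homeomorphism
\begin{equation}\label{eq:split}
\{t\in\Delta_x\mid\text{all lobes have positive length}\}\cong
D(n)\times E_x,
\end{equation}
as in \cite[Section 5]{Kau05}. We orient $E_x$ so that it preserves
orientation.

\begin{Theorem}\label{Th:cacti}
The map $\br{x}\mapsto\sigma_n\otimes E_x$ is an isomorphism of dg-operads
$P\to\widetilde{s}^{-1}C_*(\Cacti^1)$. Hence
$H_*(P)\cong\widetilde{s}^{-1}BV$.
\end{Theorem}

\begin{proof}
The map is a bijection of bases, and it is equivariant because
\eqref{eq:split} commutes with relabelling the lobes. We have
$d\br{x}=\br{dx}$. The faces that survive in $\br{dx}$ are those on which no
lobe collapses. Under \eqref{eq:split} these are exactly the faces of
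$D(n)\times E_x$. So the map commutes with the differentials.

Let $x$ have $k$ lobes and let $y$ have $n$ lobes. We first show that
\[\br{y}\circ\br{x^{(i)}}=y\circ\br{x^{(i)}}=\br{y\circ x^{(i)}}.\]
The second equality holds because grafts push loops along homomorphisms. For
the first, consider a summand of $\br{y}$ whose $j$--th loop is constant. If
the $j$--th circle of $x^{(i)}$ has a bead, there are no chambers. Otherwise
that circle is a single lobe, whose loop $g$ becomes trivial in the graft, so
the factor $g-1$ vanishes. In both cases the summand contributes nothing.

Let $\kappa\colon\oD_x\times\oD_y\to\Cacti(n+k-1)$ be the $i$--th
composition. It is the gluing map $\mu$ with the $i$--th lobe parametrized by
arc length, and with any bead that carries a disc forgotten. The change of
parametrization is an orientation-preserving homeomorphism of
$\oD_x\times\oD_y$. So the non-degenerate terms of $y\circ x^{(i)}$ are
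cactus diagrams. By \eqref{eq:rho}, the coefficient of a cactus diagram $w$
of degree $|x|+|y|$ is the sum of the local degrees of $\kappa$ over any one
point of $\oD_w$.

In the coordinates \eqref{eq:split}, the map $\kappa$ has the form
\[(R',e',R,e)\longmapsto\bigl(\lambda(R',R),\ q_{R'}(e',e)\bigr).\]
Here $\lambda$ is the composition of $D$. When $R'$ is the barycentre $R'_0$,
the map $q_{R'}$ is by definition the composition of $\Cacti^1$. Choose the
point of $\oD_w$ to be $(\lambda(R'_0,R_0),e_0)$, with $R_0$ arbitrary and
$e_0$ interior to $E_w$. Since $\lambda$ is bijective, the preimages of this
point correspond to the preimages of $e_0$ under $q_{R'_0}$. By the
triangular form of $\kappa$, its local degree at each of them is
$(-1)^{(n-1)\dim E_x}\deg\lambda$ times the local degree of $q_{R'_0}$. Their
sum is the coefficient of $\sigma_{n+k-1}\otimes E_w$ in the composite of
$\sigma_k\otimes E_x$ and $\sigma_n\otimes E_y$. So the map preserves
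composition.

The statement on homology follows because $\Z\sigma_n$ is free of rank one.
\end{proof}

The chambers of a disjoint union are products of chambers, so the action of
Theorem \ref{Th:A} takes disjoint unions to tensor products. Thus $P$ acts on
$C_*(A,A)$ for every commutative cocommutative open Frobenius dg-algebra $A$,
with $\br{\id}$ acting as the projection onto positive Hochschild degrees. On
homology this is the desuspended BV structure of
\cite[Corollary 4.8]{Kla13}, first found by Abbaspour \cite{Abb13}.

\end{document}
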